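\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,sort,comma,numbers]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\mT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dz}{\partial_{x_3}}

\begin{document}

\title{Homogenization of the Richards equation in vegetated soil:\\ A short proof using a regularised sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mair and Ptashnyk on the homogenization of two coupled Richards equations, posed in a periodic array of thin roots and in the soil around them. The main difficulty is the strong convergence of the root pressure. We compare two microscopic solutions directly, using as test function a regularised sign defined by a one-dimensional obstacle problem, and find that the unfolded root pressures form a Cauchy sequence. The convergence proof needs no entropy inequalities, doubling of variables or translation estimates, and it applies to hydraulic conductivities that are merely continuous. Uniqueness for the limit problem is proved under the original hypotheses.
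\end{abstract}

{\small \noindent{\it Keywords:} Richards equation, homogenization, periodic unfolding, strong convergence, obstacle problem}

{\small \noindent{\it MSC codes:} 35B27, 35K51, 35K65}

\section{Introduction}

Unsaturated flow in soil is usually described by the Richards equation~\cite{Richards}, and in the presence of plants it has to be coupled to the flow inside the roots. Roots are too thin and too numerous to be resolved in a field-scale computation, so averaged equations are needed. Mair and Ptashnyk~\cite{MP} derived such equations for a periodic array of vertical roots whose radius and spacing are of order~$\ve$. Their main result, \cite[Theorem~4.7]{MP}, identifies the limit as $\ve\to0$: a three-dimensional Richards equation for the soil, coupled to a Richards equation for the roots in which water moves only vertically. It also asserts uniqueness for this system when the conductivities are Lipschitz continuous and the surface flux is monotone. Our aim is to give a simpler proof of both assertions.

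The weak theory of equations of this type goes back to Alt and Luckhaus~\cite{AL}. Otto~\cite{Otto} proved uniqueness by applying Kru\v zkov's doubling of variables~\cite{Kruzkov} to the time variable. Convection terms that are only continuous were treated by Carrillo~\cite{Carrillo}, who doubled the space variables as well; see~\cite{AB} for flux boundary conditions. The homogenization of Richards equations in media with soft inclusions was studied in~\cite{JW}. When the flow also takes place in disconnected blocks, it is natural to use the dilation, or unfolding, operator~\cite{ADH,CDG}. In nonlinear double-porosity problems the limit can then be identified through a local problem in one block~\cite{BLM,AJPV}. Another possibility, used for surface reactions in~\cite{MCP}, is to show that the unfolded solutions form a Cauchy sequence.

In the model of~\cite{MP} the roots are disconnected, and the energy estimate gives no control on the variation of the pressure from one root to the next. This is overcome in~\cite{MP} by deriving entropy inequalities for the microscopic problem and doubling the time variable, in order to compare a solution with its lattice translates. The result is combined with translation estimates in the time, vertical and cell variables and with a compactness criterion. The flux term in the comparison is treated as in the microscopic uniqueness proof, where the Lipschitz constant of the root conductivity enters.

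We replace this whole argument by the use of one test function. Let $d$ be the difference of the water contents in two roots, which may belong to different values of $\ve$, and let $w$ be the difference of the Kirchhoff transforms of the pressures. Up to small errors, $d$ and $w$ are constant across a root. We construct an approximation $\psi$ of $\operatorname{sign}d$ which is a subgradient of a convex functional of $d$ and satisfies $\psi''=-m\,d$ with $m\ge0$. Convexity takes care of the time derivative. The diffusion term becomes $\int m\,w\,d$, which is non-negative and can be made large enough to absorb the gravity term. The uptake term then bounds the $L^1$ distance between the two pressures. No regularity of the conductivity beyond continuity is used, which is the hypothesis under which convergence is stated in~\cite{MP}.

The convex functional is a regularisation of the $L^1$ norm in a negative Sobolev norm. It is a relative of the Kantorovich--Rubinstein norm, see e.g.~\cite{LLSV}, and the sign of the diffusion term has the same origin as the $H^{-1}$ monotonicity of nonlinear diffusion~\cite{Brezis}. The regularity argument for the obstacle problem is classical~\cite[Chapter~II]{KS}. Our treatment of time derivatives is the convexity argument of~\cite{AL}, and the uniqueness proof for the limit system is a short version of Otto's argument, which is also the one used in~\cite{MP}. No result of~\cite{MP} is used in the proofs.

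Section~\ref{sec:model} recalls the model, and section~\ref{sec:apriori} contains the assumptions and the energy estimate. In section~\ref{sec:macro} we prove strong convergence in the soil and in the roots, and then state and prove the main result, Theorem~\ref{thm:main}.

\section{Formulation of microscopic model}\label{sec:model}

Let $I=(-L_3,0)$, $\hat\Omega=(0,L_1)\times(0,L_2)$ and $\Omega=\hat\Omega\times I$, with points $x=(\hat x,x_3)$. The top, bottom and lateral parts of $\partial\Omega$ are denoted by $\Gamma_0$, $\Gamma_{L_3}$ and $\Gamma_N$. The cell $Y=(0,1)^2$ contains open sets $Y_P$ and $Y_R$ with $\overline Y_P\subset\overline Y_R\subset Y$. Here $Y_P$ is the cross-section of a root, with boundary $\Gamma_P$, and the soil $\hat S=Y\setminus\overline Y_P$ is divided into the rhizosphere $\hat R=Y_R\setminus\overline Y_P$ and the bulk soil $\hat B=Y\setminus\overline Y_R$. These sets have Lipschitz boundaries, and $Y_P$ and $\hat S$ are connected, as is the case for the circular roots of~\cite{MP}.

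Let $\Xi_\ve=\{\xi\in\mathbb Z^2:\ve(\overline Y+\xi)\subset\hat\Omega\}$, with $0<\ve\le1$. The sets
$$
\bigcup_{\xi\in\Xi_\ve}\ve(A+\xi)\times I,\qquad A=\overline Y,\ Y_P,\ \hat R,\ \Gamma_P,
$$
are denoted by $\Omega^\ve$, $P^\ve$, $R^\ve$ and $\Gamma_P^\ve$ respectively, and we put $S^\ve=\Omega\setminus\overline{P^\ve}$ and $B^\ve=S^\ve\setminus\overline{R^\ve}$. Thus $|\Omega\setminus\Omega^\ve|\le C\ve$ and $\ve|\Gamma_P^\ve|\le C$. For $J=S,P$, the top and bottom of $J^\ve$ are $\Gamma^\ve_{J,0}$ and $\Gamma^\ve_{J,L_3}$.

The water content of the soil is given by
$$
\theta_S^\ve(x,h)=\chi_{R^\ve}(x)\theta_R(h)+\chi_{B^\ve}(x)\theta_B(h),\qquad
\theta_S(y,h)=\chi_{\hat R}(y)\theta_R(h)+\chi_{\hat B}(y)\theta_B(h),
$$
and the conductivities $K_S^\ve$ and $K_S$ are built from $K_R$ and $K_B$ in the same way. The anisotropy of the root tissue is described by $H_r^\ve=\operatorname{diag}(\ve\alpha,\ve\alpha,\beta)$, with $\alpha,\beta>0$. In the notation of~\cite{MP}, $\alpha=2\pi r\rho gk_{\rm r}$ and $\beta=k_{\rm ax}\rho g/L_3$. With
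$$
q_S^\ve=K_S^\ve(x,h_S^\ve)(\nabla h_S^\ve+e_3),\qquad q_P^\ve=H_r^\ve K_P(h_P^\ve)(\nabla h_P^\ve+e_3),
$$
the pressure heads $h_S^\ve$ and $h_P^\ve$ satisfy, for $t\in(0,T)$,
\begin{equation}\label{micro}
\begin{aligned}
\partial_t\theta_S^\ve(x,h_S^\ve)&=\nabla\cdot q_S^\ve&&\text{in }S^\ve,&\quad
\partial_t\theta_P(h_P^\ve)&=\nabla\cdot q_P^\ve&&\text{in }P^\ve,\\
-q_S^\ve\cdot\nu&=\ve k_\Gamma(h_S^\ve-h_P^\ve)&&\text{on }\Gamma_P^\ve,&
-q_P^\ve\cdot\nu&=\ve k_\Gamma(h_P^\ve-h_S^\ve)&&\text{on }\Gamma_P^\ve,\\
-q_S^\ve\cdot\nu&=f(h_S^\ve)&&\text{on }\Gamma_{S,0}^\ve,&
-q_P^\ve\cdot\nu&=\mT_{\rm pot}&&\text{on }\Gamma_{P,0}^\ve,\\
h_S^\ve&=0&&\text{on }\Gamma_{S,L_3}^\ve,&
h_P^\ve&=a&&\text{on }\Gamma_{P,L_3}^\ve,
\end{aligned}
\end{equation}
together with $q_S^\ve\cdot\nu=0$ on $\Gamma_N$ and $h_J^\ve(0)=h_{J,0}$ in $J^\ve$, for $J=S,P$. Here $\nu$ is the outer normal of the subdomain concerned, and $k_\Gamma>0$, $\mT_{\rm pot}$ and $a$ are constants.

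\section{Weak solutions and a priori estimates}\label{sec:apriori}

We write $A_T=(0,T)\times A$ and $\la\phi,\psi\ra_A=\int_A\phi\psi$, and $\la\cdot,\cdot\ra$ without a subscript is a duality pairing. For $A=\Omega,S^\ve,P^\ve,I$, let $V(A)$ be the space of functions in $H^1(A)$ that vanish at $x_3=-L_3$, and let
$$
U(\Omega)=\{\psi\in L^2(\Omega):\dz\psi\in L^2(\Omega),\ \psi=0\text{ on }\Gamma_{L_3}\}.
$$
Constants $C$ depend only on the data, and subsequences are not relabelled.

\begin{assumption}\label{ass}
\
\begin{itemize}
\item[(A1)] $\theta_R,\theta_B,\theta_P:\mathbb R\to\mathbb R$ are bounded, Lipschitz continuous and strictly increasing, and vanish at $0$.
\item[(A2)] $K_R,K_B,K_P:\mathbb R\to\mathbb R$ are continuous and lie between two positive constants.
\item[(A3)] $f:\mathbb R\to\mathbb R$ is bounded and continuous.
\item[(A4)] $h_{S,0},h_{P,0}\in L^2(\Omega)$.
\end{itemize}
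\end{assumption}

These are the assumptions of~\cite{MP}, without the sign and $H^1$ regularity of the initial data, which we do not need.

\begin{definition}
A pair $(h_S^\ve,h_P^\ve)$ with $h_S^\ve\in L^2(0,T;V(S^\ve))$ and $h_P^\ve-a\in L^2(0,T;V(P^\ve))$ is a weak solution of~\eqref{micro} if $\theta_S^\ve(\cdot,h_S^\ve)\in H^1(0,T;V(S^\ve)')$ and $\theta_P(h_P^\ve)\in H^1(0,T;V(P^\ve)')$ have initial values $\theta_S^\ve(\cdot,h_{S,0})$ and $\theta_P(h_{P,0})$, and
\begin{align}
\la\partial_t\theta_S^\ve(\cdot,h_S^\ve),\phi\ra+\la q_S^\ve,\nabla\phi\ra_{S^\ve}+\ve k_\Gamma\la h_S^\ve-h_P^\ve,\phi\ra_{\Gamma_P^\ve}+\la f(h_S^\ve),\phi\ra_{\Gamma_{S,0}^\ve}&=0,\label{weakS}\\
\la\partial_t\theta_P(h_P^\ve),\psi\ra+\la q_P^\ve,\nabla\psi\ra_{P^\ve}+\ve k_\Gamma\la h_P^\ve-h_S^\ve,\psi\ra_{\Gamma_P^\ve}+\la\mT_{\rm pot},\psi\ra_{\Gamma_{P,0}^\ve}&=0\label{weakP}
\end{align}
for a.e.\ $t\in(0,T)$ and all $\phi\in V(S^\ve)$, $\psi\in V(P^\ve)$.
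\end{definition}

Weak solutions exist by~\cite[Theorem~3.6]{MP}. Below, $(h_S^\ve,h_P^\ve)$ is an arbitrary sequence of weak solutions with $\ve\to0$. Whenever a test function depends on the solution, the time derivative is handled by the following lemma.

\begin{lemma}\label{lem:time}
Let $X\subset H\subset X'$ be a Gelfand triple of Hilbert spaces. Let $b\in L^2(0,T;H)\cap H^1(0,T;X')$ with $b(0)\in H$, let $\psi\in L^2(0,T;X)$, and let $E:[0,T)\to[0,\infty)$ be integrable. Suppose that
$$
E(t)-E(s)\le\la b(t)-b(s),\psi(t)\ra
$$
for all $t\in(0,T)$ and $s\in[0,T)$ outside a null subset of $(0,T)$. Then $E'\le\la\partial_tb,\psi\ra$ in the sense of distributions, and $\int_0^T\la\partial_tb,\psi\ra\,dt\ge-E(0)$.
\end{lemma}

\begin{proof}
Extend $b$ and $E$ to negative times by their values at $0$, take $s=t-\tau$ and divide by $\tau$. As $\tau\downarrow0$, the right-hand side tends to $\la\partial_tb,\psi\ra$ in $L^1(0,T)$. The left-hand side tends to $E'$ in distributions, and its integral over $(0,T)$ is $\tau^{-1}\int_{T-\tau}^TE\,dt-E(0)\ge-E(0)$.
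\end{proof}

For example, let $\theta$ and $\sigma$ be non-decreasing Lipschitz functions with $\sigma(0)=0$. Then
\begin{equation}\label{Theta}
\Theta(p,q)=\int_q^p\sigma(r-q)\theta'(r)\,dr\ge0,\qquad
\Theta(p,q)-\Theta(\tilde p,q)\le\big(\theta(p)-\theta(\tilde p)\big)\sigma(p-q).
\end{equation}
We shall use $\sigma(r)=r$ and $\sigma_\delta(r)=\max\{-1,\min\{1,r/\delta\}\}$, where $\delta>0$.

\begin{lemma}\label{lem:apriori}
Under Assumption~\ref{ass},
$$
\|h_S^\ve\|^2_{L^2(0,T;V(S^\ve))}+\|h_P^\ve\|^2_{L^2(P_T^\ve)}+\|\dz h_P^\ve\|^2_{L^2(P_T^\ve)}+\ve\|\nabla_{\hat x}h_P^\ve\|^2_{L^2(P_T^\ve)}\le C.
$$
\end{lemma}

\begin{proof}
Take $\phi=h_S^\ve$ in~\eqref{weakS} and $\psi=h_P^\ve-a$ in~\eqref{weakP}, add, and integrate in time. The time derivatives contribute at least $-C$, by Lemma~\ref{lem:time} and~\eqref{Theta} with $\sigma(r)=r$ and $q=0$ or $q=a$. So do the terms on $\Gamma_P^\ve$, because $(h_S^\ve-h_P^\ve)(h_S^\ve-h_P^\ve+a)\ge-a^2/4$. Both subdomains are vertical cylinders, so integration along vertical lines gives
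$$
\|g\|_{L^1(\Gamma_{J,0}^\ve)}\le\|\dz g\|_{L^1(J^\ve)},\qquad\|g\|_{L^2(J^\ve)}\le L_3\|\dz g\|_{L^2(J^\ve)}\qquad\text{for }g\in V(J^\ve).
$$
By the first inequality, the terms on $\Gamma^\ve_{J,0}$ are bounded by $C\|\dz h_J^\ve\|_{L^1(J_T^\ve)}$, as are the gravity terms. Now (A2) and Young's inequality bound the gradients, and the second inequality bounds the functions.
\end{proof}

\section{Derivation of macroscopic model}\label{sec:macro}

The unfolding operator is defined by $\mT^\ve g(t,x,y)=g(t,\ve[\hat x/\ve]+\ve y,x_3)$ for $x\in\Omega^\ve$, where $[\,\cdot\,]$ is the integer part, and by $\mT^\ve g=0$ for $x\notin\Omega^\ve$. It commutes with $\dz$, and a change of variables gives
\begin{equation}\label{unfold}
\int_{\Omega\times Y}\mT^\ve g=\int_{\Omega^\ve}g,\qquad
\int_{\Omega\times\Gamma_P}\mT^\ve g=\ve\int_{\Gamma_P^\ve}g,\qquad
\nabla_y\mT^\ve g=\ve\,\mT^\ve\nabla_{\hat x}g.
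\end{equation}
Weak and strong two-scale convergence are understood as weak and strong $L^2$ convergence of the unfolded sequence. We use three standard facts, in which $t$ and $x_3$ are parameters; see~\cite{CSJP} for the first and~\cite{Allaire,CDG} for the others.
\begin{itemize}
\item[(F1)] There are linear extension operators $V(S^\ve)\to V(\Omega)$, acting on each horizontal section, whose norms are bounded uniformly in $\ve$.
\item[(F2)] If $g^\ve\to g$ in $L^p(\Omega_T)$, with $1\le p<\infty$, then $\mT^\ve g^\ve\to g$ in $L^p(\Omega_T\times Y)$.
\item[(F3)] If $g^\ve\rightharpoonup g$ in $L^2(0,T;H^1(\Omega))$, then along a subsequence $\mT^\ve\nabla_{\hat x}g^\ve\rightharpoonup\nabla_{\hat x}g+\nabla_yg_1$ in $L^2(\Omega_T\times Y)^2$, for some $g_1\in L^2(\Omega_T;H^1_{\rm per}(Y))$.
\end{itemize}

We identify $h_S^\ve$ with its extension and put
$$
u^\ve=\mT^\ve h_P^\ve\quad\text{on }\Omega_T\times Y_P,\qquad v^\ve=\mT^\ve h_S^\ve\quad\text{on }\Omega_T\times Y.
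$$
By Lemma~\ref{lem:apriori} and~\eqref{unfold}, these functions and their $x_3$-derivatives are bounded in $L^2$, and their $y$-gradients are $O(\sqrt\ve)$ in $L^2$. Let a bar over a function denote its mean over $y\in Y_P$. The Poincar\'e and trace inequalities in $Y_P$ give
\begin{equation}\label{flat}
\|g-\bar g\|_{L^2(\Omega_T\times Y_P)}+\|g-\bar g\|_{L^2(\Omega_T\times\Gamma_P)}\le C\sqrt\ve\qquad\text{for }g=u^\ve,\ v^\ve,\ \theta_P(u^\ve).
\end{equation}
Finally, recalling that $|Y|=1$, we set $\vartheta_J=|\hat J|$ for $J=R,B,S$, and
$$
\vartheta_P=|Y_P|,\quad\vartheta_\Gamma=|\Gamma_P|,\quad\vartheta_{\Gamma,P}=\vartheta_\Gamma/\vartheta_P,\quad\theta_S^\ast=\vartheta_R\theta_R+\vartheta_B\theta_B,\quad\tilde K_P=\beta K_P.
$$

\begin{lemma}\label{lem:soil}
Under Assumption~\ref{ass}, a subsequence of $h_S^\ve$ converges to some $h_S$ weakly in $L^2(0,T;V(\Omega))$, a.e.\ in $\Omega_T$ and a.e.\ on $(0,T)\times\Gamma_0$. Along this subsequence, $v^\ve\to h_S$ in $L^1(\Omega_T\times Y)$ and in $L^1(\Omega_T\times\Gamma_P)$.
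\end{lemma}

\begin{proof}
Write $V=V(\Omega)$. By Lemma~\ref{lem:apriori} we may assume that $h_S^\ve\rightharpoonup h_S$ in $L^2(0,T;V)$. The function $b^\ve=\theta_S^\ve(\cdot,h_S^\ve)$, which is zero in $P^\ve$, is uniformly bounded. For $\phi\in V$ the uptake term in~\eqref{weakS} equals $k_\Gamma\la v^\ve-u^\ve,\mT^\ve\phi\ra_{\Omega\times\Gamma_P}$, so \eqref{weakS} and the trace inequality in $Y_P$ show that $\partial_tb^\ve$ is bounded in $L^2(0,T;V')$. Since $L^2(\Omega)$ is compactly embedded in $V'$, the Arzel\`a--Ascoli theorem gives a subsequence of $b^\ve$ converging in $C([0,T];V')$.

For $J=R,B$, the function $\chi_{J^\ve}-\vartheta_J$ has mean zero on each cell, and the Poincar\'e inequality on the cells gives
$$
|\la\chi_{J^\ve}-\vartheta_J,g\ra_{\Omega^\ve}|\le C\ve\|\nabla_{\hat x}g\|_{L^1(\Omega)}.
$$
Taking $g=\theta_J(h_S^\ve)\phi$ with $\phi\in V$, and using $|\Omega\setminus\Omega^\ve|\le C\ve$, we obtain $\|b^\ve-\theta_S^\ast(h_S^\ve)\|_{L^2(0,T;V')}\le C\sqrt\ve$. Hence $\theta_S^\ast(h_S^\ve)$ converges in $L^2(0,T;V')$. It is also bounded in $L^2(0,T;V)$, so the inequalities
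$$
\|g\|^2_{L^2(\Omega)}\le\|g\|_V\|g\|_{V'},\qquad\|g\|^2_{L^2(\Gamma_0)}\le2\|g\|_{L^2(\Omega)}\|g\|_V\qquad\text{for }g\in V
$$
show that it converges in $L^2$ on $\Omega_T$ and on $(0,T)\times\Gamma_0$, and a.e.\ on both sets along a subsequence. As $\theta_S^\ast$ is strictly increasing, $h_S^\ve$ converges a.e.\ on both sets to a limit in $[-\infty,\infty]$. By the $L^2$ bounds and the theorems of Fatou and Vitali, this limit is finite and the convergence holds in $L^1$, so the limit is $h_S$. The last assertion follows from (F2) and~\eqref{flat}.
\end{proof}

We next construct the test function for the roots. Let $D=\sup\theta_P-\inf\theta_P$ and $\mathcal B=\{d\in L^2(I):|d|\le D\}$, with the topology of $L^2(I)$. In the following lemma $\eta$ controls the distance to the sign function, and $M$ will be used to absorb the gravity term. It is essential that the bounds in (ii) do not depend on $M$.

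\begin{lemma}\label{lem:sign}
For $0<\eta\le1$ and $M>0$ there is a continuous map $d\mapsto(F(d),\psi_d,m_d)$ from $\mathcal B$ to $\mathbb R\times C^1(\overline I)\times C(\overline I)$ such that $|\psi_d|\le1$, $\psi_d(-L_3)=0$, and
\begin{itemize}
\item[(i)] $0\le F(d)\le\|d\|_{L^1(I)}$, and $F(d)-F(\tilde d)\le\la d-\tilde d,\psi_d\ra_I$ for all $\tilde d\in\mathcal B$;
\item[(ii)] $\|\psi_d'\|_{L^1(I)}\le C/\eta$, and $\int_I(|d|-d\,\psi_d)\le C\eta^{1/3}\big(1+\|d'\|^2_{L^2(I)}\big)$ if $d\in V(I)$;
\item[(iii)] $\psi_d\in W^{2,\infty}(I)$, $\psi_d'(0)=0$, $\psi_d''=-m_d\,d$, and $M|\psi_d'|\le m_d\le C_{\eta,M}$.
\end{itemize}
Here $C$ depends only on $D$ and $L_3$, and $C_{\eta,M}$ depends also on $\eta$ and $M$.
\end{lemma}

\begin{proof}
Fix an odd integer $N\ge\max\{3,MDL_3\}$, put $s=1+1/N$, and define
\begin{equation}\label{obstacle}
F(d)=\max\Big\{\int_I\Big(d\,\psi-\frac\eta s|\psi'|^s\Big)\,:\ \psi\in W^{1,s}(I),\ |\psi|\le1,\ \psi(-L_3)=0\Big\}.
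\end{equation}
By the direct method and strict concavity there is a unique maximiser $\psi=\psi_d$. Property~(i) holds because $0$ and $\psi_d$ are admissible for every datum.

From $F(d)\ge0$ we get $\eta\int_I|\psi'|^s\le2DL_3$, which gives the first bound in~(ii) since $|\psi'|\le1+|\psi'|^s$. If $d\in V(I)$, then $\sigma_\delta(d)$ is admissible. Using $|r|^s\le1+r^2$, we find
$$
\int_Id\,\psi\ge F(d)\ge\int_I\big(|d|-\delta-\eta-\eta\delta^{-2}|d'|^2\big),
$$
and the choice $\delta=\eta^{1/3}$ gives the second bound.

To prove (iii), extend $\psi$ by $\psi(0)$ and $d$ by zero to $(-L_3,\infty)$, and let $j=\eta(\psi')^{1/N}$. One-sided variations in~\eqref{obstacle} give, in the sense of distributions,
$$
j'+d\le0\quad\text{in }\{\psi<1\},\qquad j'+d\ge0\quad\text{in }\{\psi>-1\}.
$$
These two open sets cover $(-L_3,\infty)$. Hence $j$ is locally the sum of a monotone and a Lipschitz function, and $j'=-d$ in $\{|\psi|<1\}$. If $\psi(z)=1$, the second inequality gives $j(z-)\le j(z+)$, while $j(z-)\ge0\ge j(z+)$ because $z$ is a maximum point of $\psi$. So both limits vanish, and the same is true if $\psi(z)=-1$. Therefore $j$ is continuous, vanishes on $[0,\infty)$, and satisfies $j'=-d$ in the open set $\{j\ne0\}$. In particular $j$ is Lipschitz continuous with constant $D$, and $|j|\le DL_3$. Differentiating $\psi'=(j/\eta)^N$, we obtain
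$$
\psi''=-m_d\,d,\qquad\text{where}\quad m_d=N\eta^{-N}j^{N-1}\ge\frac N{DL_3}|\psi'|\ge M|\psi'|.
$$
This proves (iii).

Finally, if $d_n\to d$ in $\mathcal B$, then $\psi_{d_n}$ is bounded in $W^{2,\infty}(I)$, and each of its limit points in $C^1(\overline I)$ is a maximiser for $d$. Thus $\psi_{d_n}\to\psi_d$ in $C^1(\overline I)$, and the continuity of $F$ and $m_d$ follows.
\end{proof}

\begin{lemma}\label{lem:root}
Under Assumption~\ref{ass}, along the subsequence of Lemma~\ref{lem:soil}, $u^\ve$ converges in $L^1(\Omega_T\times Y_P)$ to a function $h_P$ with $h_P-a\in L^2(0,T;U(\Omega))$.
\end{lemma}

\begin{proof}
We first average the equation over the cross-section of one root. In~\eqref{weakP} take the function equal to $\psi\in V(I)$ on the root whose cell contains $\hat x$, and to zero on all other roots, and divide by $\ve^2\vartheta_P$. With $\Phi(p)=\int_0^p\tilde K_P(r)\,dr$ and $c=k_\Gamma\vartheta_{\Gamma,P}>0$, this gives
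\begin{equation}\label{averaged}
\big\la\partial_t\overline{\theta_P(u^\ve)},\psi\big\ra+\big\la\dz\overline{\Phi(u^\ve)}+\overline{\tilde K_P(u^\ve)},\psi'\big\ra_I+c\la\overline{u^\ve},\psi\ra_I+\mT_{\rm pot}\psi(0)=c\la g^\ve,\psi\ra_I,
\end{equation}
where, by Lemma~\ref{lem:soil} and~\eqref{flat},
$$
g^\ve=\frac1{|\Gamma_P|}\int_{\Gamma_P}\big(v^\ve+\overline{u^\ve}-u^\ve\big)\to h_S\qquad\text{in }L^1(\Omega_T).
$$

For two members $\ve,\ve'$ of the subsequence, define on $Q=(\Omega^\ve\cap\Omega^{\ve'})_T\times Y_P$
$$
\begin{gathered}
u=u^\ve-u^{\ve'},\qquad d=\theta_P(u^\ve)-\theta_P(u^{\ve'}),\qquad w=\Phi(u^\ve)-\Phi(u^{\ve'}),\\
k=\tilde K_P(u^\ve)-\tilde K_P(u^{\ve'}),\qquad\Lambda=1+|u^\ve|^2+|u^{\ve'}|^2.
\end{gathered}
$$
By (A1) and (A2), the functions $u$, $d$ and $w$ have the same sign, and $wd\ge c_0d^2$ for a constant $c_0>0$. Moreover, for every $\mu>0$ there is $M_\mu>0$, independent of $\ve$ and $\ve'$, such that
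\begin{equation}\label{pointwise}
|u|+|k|\le\mu\Lambda+M_\mu d^2.
\end{equation}
Indeed, the set of $(p,q)\in\mathbb R^2$ with $|p-q|+|\tilde K_P(p)-\tilde K_P(q)|\ge\mu(1+p^2+q^2)$ is compact and does not meet the diagonal, so $|\theta_P(p)-\theta_P(q)|$ has a positive lower bound on it.

Fix $\eta\in(0,1]$, and let $o(1)$ denote quantities that tend to zero as $\ve,\ve'\to0$ with $\eta$ fixed. Apply Lemma~\ref{lem:sign} with $M=M_{\eta^2}/c_0$ to $\bar d(t,\hat x,\cdot)$, which belongs to $\mathcal B\cap V(I)$ for a.e.\ $(t,\hat x)$. This defines bounded measurable functions $\psi=\psi_{\bar d}$ and $m=m_{\bar d}$ of $(t,x)$, with $\dz\psi$ bounded. Subtract the equations~\eqref{averaged} for $\ve$ and $\ve'$, test with $\psi$, and integrate over $t$ and $\hat x$.

The terms with $\mT_{\rm pot}$ cancel, and the right-hand side is $o(1)$ because $|\psi|\le1$. By (i) and Lemma~\ref{lem:time} with $E=F(\bar d)$,
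$$
\int_0^T\la\partial_t\bar d,\psi\ra\,dt\ge-\|\bar d(0,\hat x,\cdot)\|_{L^1(I)},
$$
and the integral of this lower bound over $\hat x$ is $o(1)$, by (F2) applied to $\theta_P(h_{P,0})$. Since $\bar w=0$ at $x_3=-L_3$, an integration by parts and (iii) give $\la\dz\bar w,\dz\psi\ra_I=\int_Im\,\bar w\,\bar d$. As $\psi$, $m$ and $\bar d$ do not depend on $y$, we arrive at
\begin{equation}\label{tested}
c\int_Qu\,\psi+\int_Qm\,w\,\bar d\le\int_Q|k|\,|\dz\psi|+o(1).
\end{equation}
Here we may replace $\bar d$ by $d$, by~\eqref{flat}, because $m\le C_{\eta,M}$ and $w$ is bounded in $L^2(Q)$. By (iii) and~\eqref{pointwise} with $\mu=\eta^2$,
$$
|k|\,|\dz\psi|\le\eta^2\Lambda|\dz\psi|+c_0M|\dz\psi|\,d^2\le\eta^2\Lambda|\dz\psi|+m\,w\,d.
$$
Hence \eqref{tested} yields
\begin{equation}\label{upsi}
c\int_Qu\,\psi\le\eta^2\int_Q\Lambda|\dz\psi|+o(1)\le C\eta+o(1).
\end{equation}
In the last step we used the first bound in (ii) and the estimate $\sup_{x_3}\Lambda\le C+C\int_I(|\dz u^\ve|^2+|\dz u^{\ve'}|^2)$, whose right-hand side has bounded integral over $(t,\hat x,y)$.

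It remains to compare $u\psi$ with $|u|$. Multiplying~\eqref{pointwise} by $1-\psi\operatorname{sign}u\in[0,2]$ gives
$$
|u|-u\,\psi\le2\mu\Lambda+M_\mu D\,(|d|-d\,\psi).
$$
By~\eqref{flat} and the second bound in (ii),
$$
\int_Q(|d|-d\,\psi)\le\int_Q(|\bar d|-\bar d\,\psi)+o(1)\le C\eta^{1/3}+o(1).
$$
The complement of $Q$ in $\Omega_T\times Y_P$ has measure $o(1)$, and $u^\ve$ is bounded in $L^2$. Together with~\eqref{upsi}, these estimates show that
$$
\limsup_{\ve,\ve'\to0}\|u^\ve-u^{\ve'}\|_{L^1(\Omega_T\times Y_P)}\le C\big(\eta+\mu+M_\mu\eta^{1/3}\big).
$$
Letting $\eta\to0$ and then $\mu\to0$, we conclude that $u^\ve$ is a Cauchy sequence. Its limit $h_P$ is independent of $y$ by~\eqref{flat}. Finally, $h_P-a\in L^2(0,T;U(\Omega))$ because $\chi_{\Omega^\ve}(\overline{u^\ve}-a)$ is bounded in this space.
\end{proof}

We now define the macroscopic problem. For $p\in\mathbb R$ and $j=1,2$, let $w^j$ be the $Y$-periodic solution, unique up to a constant, of
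\begin{equation}\label{cell}
\nabla_y\cdot\big(K_S(y,p)(\nabla_yw^j+e_j)\big)=0\ \text{ in }\hat S,\qquad K_S(y,p)(\nabla_yw^j+e_j)\cdot\nu=0\ \text{ on }\Gamma_P.
\end{equation}
With the conventions $w^3=0$ and $\partial_{y_3}=0$, put
$$
K_{S,{\rm hom},ij}(p)=\int_{\hat S}K_S(y,p)\big(\delta_{ij}+\partial_{y_i}w^j\big)\,dy,\qquad i,j=1,2,3.
$$
By~\eqref{cell}, this matrix is symmetric and satisfies, for $\xi=(\hat\xi,\xi_3)\in\mathbb R^3$,
$$
K_{S,\rm hom}(p)\xi\cdot\xi=\min_{\zeta\in H^1_{\rm per}(\hat S)}\int_{\hat S}K_S(y,p)\big(|\hat\xi+\nabla_y\zeta|^2+\xi_3^2\big)\,dy.
$$
A periodic function on the connected set $\hat S$ cannot have a non-zero constant gradient, so (A2) implies that $K_{S,\rm hom}$ is bounded and uniformly positive definite. Inserting the minimiser for $p$ into the functional for $q$, and conversely, we also obtain
\begin{equation}\label{Klip}
|K_{S,\rm hom}(p)-K_{S,\rm hom}(q)|\le C\max_{J=R,B}|K_J(p)-K_J(q)|.
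\end{equation}

The macroscopic problem is
\begin{equation}\label{macro}
\begin{aligned}
\partial_t\theta_S^\ast(h_S)-\nabla\cdot\big(K_{S,\rm hom}(h_S)(\nabla h_S+e_3)\big)&=k_\Gamma\vartheta_\Gamma(h_P-h_S)&&\text{in }\Omega_T,\\
\partial_t\theta_P(h_P)-\dz\big(\tilde K_P(h_P)(\dz h_P+1)\big)&=k_\Gamma\vartheta_{\Gamma,P}(h_S-h_P)&&\text{in }\Omega_T,\\
K_{S,\rm hom}(h_S)(\nabla h_S+e_3)\cdot\nu&=0&&\text{on }(0,T)\times\Gamma_N,\\
K_{S,\rm hom}(h_S)(\nabla h_S+e_3)\cdot\nu&=-\vartheta_Sf(h_S)&&\text{on }(0,T)\times\Gamma_0,\\
\tilde K_P(h_P)(\dz h_P+1)&=-\mT_{\rm pot}&&\text{on }(0,T)\times\Gamma_0,
\end{aligned}
\end{equation}
with $h=(h_S,h_P)$ equal to $(0,a)$ on $\Gamma_{L_3}$ and to $h_0=(h_{S,0},h_{P,0})$ at $t=0$. To write its weak form, let $X=V(\Omega)\times U(\Omega)$, $b(h)=(\theta_S^\ast(h_S),\vartheta_P\theta_P(h_P))$ and, for $\varphi=(\varphi_S,\varphi_P)\in X$,
$$
\begin{aligned}
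\mathcal A(h,\varphi)={}&\la K_{S,\rm hom}(h_S)(\nabla h_S+e_3),\nabla\varphi_S\ra_\Omega+\vartheta_P\la\tilde K_P(h_P)(\dz h_P+1),\dz\varphi_P\ra_\Omega\\
&+k_\Gamma\vartheta_\Gamma\la h_S-h_P,\varphi_S-\varphi_P\ra_\Omega+\vartheta_S\la f(h_S),\varphi_S\ra_{\Gamma_0}+\vartheta_P\la\mT_{\rm pot},\varphi_P\ra_{\Gamma_0}.
\end{aligned}
$$
A weak solution of~\eqref{macro} is a pair $h\in(0,a)+L^2(0,T;X)$ such that
\begin{equation}\label{weakmacro}
\int_0^T\big[\mathcal A(h,\varphi)-\la b(h)-b(h_0),\partial_t\varphi\ra_\Omega\big]\,dt=0
\end{equation}
for all $\varphi\in C^\infty([0,T]\times\overline\Omega)^2$ vanishing at $t=T$ and on $\Gamma_{L_3}$.

\begin{theorem}[{\cite[Theorem~4.7]{MP}}]\label{thm:main}
Under Assumption~\ref{ass}, every sequence of weak solutions of~\eqref{micro} with $\ve\to0$ has a subsequence that converges to a weak solution $(h_S,h_P)$ of~\eqref{macro} in the following sense:
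\begin{itemize}
\item[(a)] $h_S^\ve\rightharpoonup h_S$ in $L^2(0,T;V(\Omega))$ and $\mT^\ve\dz h_P^\ve\rightharpoonup\dz h_P$ in $L^2(\Omega_T\times Y_P)$;
\item[(b)] $\mT^\ve h_S^\ve\to h_S$ on $\Omega_T\times Y$ and $\mT^\ve h_P^\ve\to h_P$ on $\Omega_T\times Y_P$ a.e., weakly in $L^2$ and strongly in $L^p$ for $1\le p<2$, and the same holds for the traces on $\Omega_T\times\Gamma_P$;
\item[(c)] $\theta_S^\ve(x,h_S^\ve)\to\theta_S(y,h_S)$ and $\chi_{P^\ve}\theta_P(h_P^\ve)\to\chi_{Y_P}\theta_P(h_P)$ strongly two-scale.
\end{itemize}
If in addition $K_R$, $K_B$ and $K_P$ are Lipschitz continuous and $f$ is non-decreasing, then \eqref{macro} has only one weak solution, and the weak and strong convergences hold for the whole sequence.
\end{theorem}

\begin{proof}
\emph{Convergence.} Statements (a) and (b) follow, along a subsequence, from Lemmas~\ref{lem:soil} and~\ref{lem:root}, estimate~\eqref{flat} and the $L^2$ bounds. Dominated convergence gives~(c). The coefficients $K_S(y,v^\ve)$ and $K_P(u^\ve)$ are bounded and converge a.e., we have $\dz v^\ve\rightharpoonup\dz h_S$, and $\ve\nabla_{\hat x}h_P^\ve$ is $O(\sqrt\ve)$ in $L^2$. Hence, with $h_{S,1}$ given by (F3),
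$$
\begin{aligned}
\mT^\ve q_S^\ve&\rightharpoonup q_S=K_S(y,h_S)\big(\nabla h_S+(\nabla_yh_{S,1},0)+e_3\big)&&\text{in }L^2(\Omega_T\times\hat S)^3,\\
\mT^\ve q_P^\ve&\rightharpoonup\tilde K_P(h_P)(\dz h_P+1)\,e_3&&\text{in }L^2(\Omega_T\times Y_P)^3.
\end{aligned}
$$

Test~\eqref{weakS} with $\ve\phi_1(t,x)\phi_2(\hat x/\ve)$, where $\phi_1\in C_0^\infty(\Omega_T)$ and $\phi_2\in C^\infty_{\rm per}(Y)$, and integrate by parts in time. All terms are $O(\ve)$ except the one containing $\nabla_y\phi_2$. In the limit we get $\int_{\hat S}q_S\cdot(\nabla_y\phi_2,0)\,dy=0$ a.e.\ in $\Omega_T$. By linearity and uniqueness for~\eqref{cell}, with $p=h_S(t,x)$, it follows that
$$
\nabla_yh_{S,1}=\sum_{j=1,2}\partial_{x_j}h_S\,\nabla_yw^j\ \text{ in }\hat S,\qquad\int_{\hat S}q_S\,dy=K_{S,\rm hom}(h_S)(\nabla h_S+e_3).
$$

Now let $\varphi$ be as in~\eqref{weakmacro}. Test~\eqref{weakS} with $\varphi_S$ and~\eqref{weakP} with $\varphi_P$, add, integrate by parts in time, and unfold by~\eqref{unfold}. The layer $\Omega\setminus\Omega^\ve$ contributes $O(\sqrt\ve)$. The flux terms converge as just shown, the water contents by~(c), the initial values by (F2), and the uptake terms by~(b). On $(0,T)\times\Gamma_0$ we have $f(h_S^\ve)\to f(h_S)$ in $L^2$ by Lemma~\ref{lem:soil}, while the characteristic function of $\Gamma_{J,0}^\ve$ converges weakly to $\vartheta_J$, for $J=S,P$. The limit identity is~\eqref{weakmacro}.

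\emph{Uniqueness.} Let $h$ be any weak solution. By density, \eqref{weakmacro} gives $\partial_tb(h)=-\mathcal A(h,\cdot)\in L^2(0,T;X')$ and $b(h)(0)=b(h_0)$. By (A1) we also have $b(h)-b(0,a)\in L^2(0,T;X)$. The embedding $L^2(0,T;X)\cap H^1(0,T;X')\subset C([0,T];L^2(\Omega)^2)$, see~\cite{LM}, shows that $b(h)$ is continuous in time. Thus, if $g$ is a second weak solution, the function
$$
Z(t,s)=\|b(h(t))-b(g(s))\|_{L^1(\Omega)^2}
$$
is continuous on $[0,T]^2$, and $Z(0,0)=0$. Here the norm is the sum of the $L^1$ norms of the two components.

Let $\varphi=\sigma_\delta(h(t)-g(s))\in X$, taken componentwise, and consider $\mathcal A(h(t),\varphi)-\mathcal A(g(s),\varphi)$. The terms with $\mT_{\rm pot}$ cancel. The uptake term and the term with $f$ are non-negative, because $\sigma_\delta$ and $f$ are non-decreasing. The integrand of the soil flux term vanishes a.e.\ outside $\{|h_S-g_S|<\delta\}$. On this set, by ellipticity and~\eqref{Klip}, it is at least
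$$
\frac1{C\delta}|\nabla(h_S-g_S)|^2-C|\nabla g_S+e_3|\,|\nabla(h_S-g_S)|\ge-C^3\delta\,|\nabla g_S+e_3|^2.
$$
The same estimate holds for the root flux term, with $\dz$ in place of $\nabla$. Hence
\begin{equation}\label{accretive}
\mathcal A(h(t),\varphi)-\mathcal A(g(s),\varphi)\ge-C\delta\big(1+\|g(s)-(0,a)\|_X^2\big).
\end{equation}

Let $E_\delta(p,q)$ be the sum over $J=S,P$ of $\int_\Omega\Theta(p_J,q_J)\,dx$, where $\Theta$ is defined by~\eqref{Theta} with $\sigma=\sigma_\delta$ and with $\theta$ the corresponding component of $b$. Applying Lemma~\ref{lem:time} in $t$ for fixed $s$, and in $s$ for fixed $t$, and using that $\sigma_\delta$ is odd, we obtain
$$
\partial_tE_\delta(h(t),g(s))+\partial_sE_\delta(g(s),h(t))\le-\mathcal A(h(t),\varphi)+\mathcal A(g(s),\varphi)
$$
in distributions on $(0,T)^2$. Since $b$ is Lipschitz continuous, both functions differentiated on the left differ from $Z$ by at most $C\delta$. Letting $\delta\to0$ and using~\eqref{accretive}, we get $(\partial_t+\partial_s)Z\le0$. The continuous function $Z$ is therefore non-increasing along the diagonal, and $Z(t,t)\le Z(0,0)=0$. As $b$ is injective, $h=g$. Convergence of the whole sequence follows from the uniqueness of the limit.
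\end{proof}

\section{Conclusion}

The macroscopic model of~\cite{MP} follows from an energy estimate, a standard compactness argument in the soil, and one comparison of two roots. The comparison uses the maximiser of~\eqref{obstacle} as a test function. Its second derivative is bounded independently of $\ve$, so the errors made in averaging across a root disappear in the limit, and solutions for different values of $\ve$ can be compared directly. The argument relies on the flow in a root being asymptotically one-dimensional, through~\eqref{flat} and Lemma~\ref{lem:sign}. It does not cover the different model with lateral conductivity of order $\ve^2$, in which the limit pressure varies across the root.

\begin{thebibliography}{99}

\bibitem{Allaire} G.~Allaire, \emph{Homogenization and two-scale convergence}, SIAM J. Math. Anal., 23 (1992), pp.~1482--1518.

\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z., 183 (1983), pp.~311--341.

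\bibitem{AJPV} B.~Amaziane, M.~Jurak, L.~Pankratov, and A.~Vrba\v ski, \emph{Some remarks on the homogenization of immiscible incompressible two-phase flow in double porosity media}, arXiv:1605.05984.

\bibitem{AB} B.~Andreianov and F.~Bouhsiss, \emph{Uniqueness for an elliptic-parabolic problem with Neumann boundary condition}, J. Evol. Equ., 4 (2004), pp.~273--295.

\bibitem{ADH} T.~Arbogast, J.~Douglas, Jr., and U.~Hornung, \emph{Derivation of the double porosity model of single phase flow via homogenization theory}, SIAM J. Math. Anal., 21 (1990), pp.~823--836.

\bibitem{BLM} A.~Bourgeat, S.~Luckhaus, and A.~Mikeli\'c, \emph{Convergence of the homogenization process for a double-porosity model of immiscible two-phase flow}, SIAM J. Math. Anal., 27 (1996), pp.~1520--1543.

\bibitem{Brezis} H.~Brezis, \emph{Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations}, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971, pp.~101--156.

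\bibitem{Carrillo} J.~Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal., 147 (1999), pp.~269--361.

\bibitem{CDG} D.~Cioranescu, A.~Damlamian, and G.~Griso, \emph{The Periodic Unfolding Method}, Springer, 2018.

\bibitem{CSJP} D.~Cioranescu and J.~Saint Jean Paulin, \emph{Homogenization of Reticulated Structures}, Springer, 1999.

\bibitem{JW} W.~J\"ager and J.~L. Woukeng, \emph{Homogenization of Richards' equations in multiscale porous media with soft inclusions}, J. Differential Equations, 281 (2021), pp.~503--549.

\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{Kruzkov} S.~N. Kru\v zkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR-Sb., 10 (1970), pp.~217--243.

\bibitem{LLSV} J.~Lellmann, D.~A. Lorenz, C.~Sch\"onlieb, and T.~Valkonen, \emph{Imaging with Kantorovich--Rubinstein discrepancy}, SIAM J. Imaging Sci., 7 (2014), pp.~2833--2859.

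\bibitem{LM} J.-L. Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}, Springer, 1972.

\bibitem{MP} A.~Mair and M.~Ptashnyk, \emph{Homogenization of the Richards equation in porous media: Multiscale modelling of water transport in vegetated soil}, arXiv:2411.01402.

\bibitem{MCP} A.~Marciniak-Czochra and M.~Ptashnyk, \emph{Derivation of a macroscopic receptor-based model using homogenization techniques}, SIAM J. Math. Anal., 40 (2008), pp.~215--237.

\bibitem{Otto} F.~Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations, 131 (1996), pp.~20--38.

\bibitem{Richards} L.~A. Richards, \emph{Capillary conduction of liquids through porous mediums}, Physics, 1 (1931), pp.~318--333.

\end{thebibliography}

\end{document}
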